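\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\Db}{\mathsf{D}^{\mathsf b}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Q}{\mathbb{Q}}
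\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\op}{\mathrm{op}}

\title[Semiorthogonal components for monomial algebras]{Semiorthogonal components of bounded derived categories of quadratic monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the triangulated categories which occur in semiorthogonal decompositions of bounded derived categories of quadratic monomial algebras of finite global dimension. They are the same as for arbitrary algebras of global dimension at most two defined over the algebraic closure of the prime field. In particular, there is a monomial algebra on a star-shaped tree whose derived category contains a phantom. More generally, in characteristic zero we characterize the algebras of global dimension at most $d\geq 2$ whose derived category embeds into that of the face poset of a simplicial complex of dimension at most $d-1$. Our main tool is a construction of bimodule resolutions by attaching simplices to diagrams of projective modules.
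\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A quadratic monomial algebra is given by a quiver and a list of paths of length two which are declared to be zero. Gentle algebras are those for which the arrows and relations at each vertex satisfy certain numerical bounds. Under these bounds the derived category is governed by a marked surface.

Kop\v{r}iva and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{KS} used this surface to classify the semiorthogonal decompositions of the derived category of a gentle algebra: they correspond to cuts of the surface. See \cite{CHS,HLZ} for later work in this direction. In the case of finite global dimension, every component is therefore generated by string complexes. It has no parameters and it is never a \emph{phantom}, that is, a non-zero admissible subcategory with trivial Grothendieck group. General algebras behave differently. Krah's phantom on a rational surface \cite{Krah} gives a finite-dimensional algebra with a phantom \cite{Kalck}, and there are dg examples with three vertices \cite{LiuShen}.

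\smallskip

In this paper, we ask which components appear when the bounds in the definition of a gentle algebra are dropped. Since the algebra is still a combinatorial object, one might expect a combinatorial list. It turns out that the only constraints are one on the dimension and one on the field of definition.

We work over an algebraically closed field $k$, and we call an algebra \emph{arithmetic} if it is defined over a finite extension of the prime field. To a finite graph we attach a \emph{star algebra} (Definition~\ref{DStar}), which is a quadratic monomial algebra with radical cube zero on a star-shaped tree. Our main result is the following.

\begin{theorem*}[Theorem \ref{TMonomial}]
The following are equivalent for a $k$-linear triangulated category $\mcT$.
\begin{enumerate}[(i)]
\item $\mcT$ is a semiorthogonal component of $\Db(\Lambda)$ for a quadratic monomial algebra $\Lambda$ of finite global dimension.
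\item $\mcT$ is a semiorthogonal component of $\Db(\Lambda)$ for a star algebra $\Lambda$.
\item $\mcT$ is a semiorthogonal component of $\Db(A)$ for an arithmetic algebra $A$ of global dimension at most two.
\end{enumerate}
\end{theorem*}

It follows that monomial algebras can have phantoms, and that the absolute Galois group of $\Q$ acts faithfully on the semiorthogonal decompositions of star algebras. For gentle algebras this action is trivial. Thus the classification in \cite{KS} has no extension to quadratic monomial algebras in which the components are generated by complexes with integer coefficients.

The theorem is deduced from the two-dimensional case of a result which holds in all dimensions. The \emph{face algebra} of a simplicial complex is the incidence algebra of its poset of faces, including the empty face.

\begin{theorem*}[Theorem \ref{TFace}]
Let $A$ be an algebra of global dimension at most $d$, where $d\geq2$. If $d>2$, assume that $k$ has characteristic zero. Then $A$ is arithmetic if and only if $\Db(A)$ is a semiorthogonal component of the derived category of the face algebra of a simplicial complex of dimension at most $d-1$.
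\end{theorem*}

The bound $d-1$ is optimal. As an application, every such arithmetic algebra embeds into a weighted projective space of dimension exactly $d$ in the sense of Geigle and Lenzing. For comparison, Orlov's embeddings \cite{Orlov} use varieties of large dimension, and already the quiver $A_4$ does not embed into a smooth projective surface \cite{BR}.

The closest earlier algebraic result known to us is due to Neeman, Ranicki and Schofield \cite{NRS}: up to Morita equivalence, every finitely presented algebra is a universal localization of a finite-dimensional algebra of global dimension at most two. There the relations of the given algebra are copied into the new one, and higher $\Ext$ groups need not be preserved. We have to replace all relations by combinatorial ones while preserving every $\Ext$ group. The idea of encoding equations by incidences goes back to von Staudt and Mn\"ev \cite{Mnev}, and the form of the statement is modelled on Belyi's theorem.

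The proof proceeds as follows. A diagram of projective modules indexed by a simplicial set gives a complex of projective bimodules, and we want this complex to resolve the algebra. We achieve this by attaching simplices along cycles, as in Wall's work on finiteness conditions \cite{Wall}. The difficulty is that a cycle is a linear combination, whereas a simplex can be attached only along a sphere. We therefore first enlarge the diagram to an additive $\infty$-category, by moves which do not change the homology. There the cycles in question become spheres, for the same reason that Mac Lane cohomology \cite{JP} agrees rationally with Hochschild cohomology. Finitely many moves suffice for each sphere, and they do not raise the final dimension. Finally, we replace the simplicial set by a poset, and we give the poset a least element without increasing its height.

\section{Preliminaries and conventions}

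In this section, we introduce the algebras which appear in our results and the complex associated with a diagram of projectives. We also recall what we need about additive $\infty$-categories.

Throughout, $k$ is an algebraically closed field with prime field $k_0$. Algebras are finite-dimensional unless they are introduced as path algebras, and modules are right modules. We write $\Db(A)$ for the bounded derived category of finite-dimensional modules. A finite poset has \emph{height} at most $d$ if its chains have at most $d+1$ elements. We identify categories and posets with their nerves.

\subsection{Semiorthogonal components}

A full triangulated subcategory is \emph{admissible} if its inclusion has both adjoints. A \emph{semiorthogonal component}, or simply a \emph{component}, of a triangulated category is a category which is $k$-linearly triangle equivalent to an admissible subcategory. A component of a component is a component.

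If $A$ has finite global dimension, then $\Db(A)$ is saturated. Hence the terms of its semiorthogonal decompositions are admissible. Moreover, a fully faithful triangle functor from $\Db(A)$ to a category with finite-dimensional total $\Ext$ groups has admissible image \cite{BK,BVdB}.

\subsection{Star algebras and face algebras}

An algebra $kQ/I$ is \emph{quadratic monomial} if $I$ is generated by paths of length two.

\begin{definition}[Star algebras]\label{DStar}
Let $\Gamma$ be a finite simple graph. Consider the quiver with a central vertex $0$, an arrow $a_i\colon i\to0$ for each vertex $i$ of $\Gamma$, and an arrow $b_j\colon0\to j$ for each edge $j$ of $\Gamma$. The \emph{star algebra} $\Lambda(\Gamma)$ is given by this quiver and the relations $b_ja_i=0$ whenever $i$ is an endpoint of $j$.
\end{definition}

\begin{definition}[Face algebras]
A \emph{simplicial complex} $\Sigma$ is a family of subsets of a finite set which contains $\emptyset$ and is closed under taking subsets. It has dimension at most $d-1$ if all its members have at most $d$ elements. Its \emph{face algebra} $k\Sigma$ is the incidence algebra of the poset $(\Sigma,\subseteq)$.
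\end{definition}

The global dimension of an algebra with an acyclic quiver is at most the length of the longest path in the quiver. So it is at most $2$ for $\Lambda(\Gamma)$, and at most $d$ for $k\Sigma$ if $\dim\Sigma\leq d-1$.

\subsection{Diagrams of projective modules}

\begin{convention}\label{CB}
Let $F\subseteq k$ be a finite extension of $k_0$, and let $B$ be a basic $F$-algebra whose simple modules are one-dimensional. We fix a complete set $e_1,\dots,e_m$ of primitive orthogonal idempotents. We denote by $\mcP$ a small category equivalent to that of finitely generated projective $B$-modules, and we put $P^*=\Hom_B(P,B)$.
\end{convention}

Every arithmetic $k$-algebra is Morita equivalent to $B\otimes_Fk$ for some such $F$ and $B$, and it has the same global dimension as $B$.

\begin{definition}[Diagrams and their complexes]
A \emph{diagram} is a simplicial set $K$ together with a map $p\colon K\to\mcP$. We write $P_x=p(x)$ for a vertex $x$. For $E=k_0$ or $E=F$, we put
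\[
C^E_n(K)=\bigoplus_{\sigma}P_{\sigma(n)}^*\otimes_EP_{\sigma(0)},
\]
where $\sigma$ runs through the non-degenerate $n$-simplices. The differential is the alternating sum of the faces. The two outer faces act through $P_{\sigma(0)}\to P_{\sigma(1)}$ and $P^*_{\sigma(n)}\to P^*_{\sigma(n-1)}$, the inner faces act by the identity, and degenerate faces are omitted.

Evaluation gives an augmentation $C^E(K)\to B$. We call the diagram \emph{exact} if $C^F(K)\to B$ is a quasi-isomorphism.
\end{definition}

Thus $C^E(K)$ is the normalized complex of a simplicial bimodule, and its terms are projective over $B^{\op}\otimes_EB$.

Suppose that $K=X$ is a finite poset. Then $G=\bigoplus_{x\in X}P_x$ is a bimodule over the incidence algebra $FX$ and $B$, and $C^F(X)$ is the normalized bar complex. Hence
\begin{equation}\label{EBar}
C^F(X)\simeq G^*\otimes^{\mathbf L}_{FX}G.
\end{equation}

\begin{lemma}\label{LFullyFaithful}
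If a finite poset $X$ carries an exact diagram, then $\Db(B\otimes_Fk)$ is a component of $\Db(kX)$.
\end{lemma}

\begin{proof}
The functor $-\otimes_BG^*=\Hom_B(G,-)$ has the left adjoint $-\otimes^{\mathbf L}_{FX}G$. By \eqref{EBar}, the counit is obtained by tensoring with $C^F(X)\to B$. It is invertible, and it remains so after extending scalars to $k$. Therefore the functor is fully faithful.
\end{proof}

\begin{lemma}\label{LKan}
Let $X$ be a finite poset with a diagram, and let $X'\subseteq X$ be a subset with the induced order. Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item For all $y\in X\setminus X'$, the map $\hocolim_{x\in X',\,x\leq y}P_x\to P_y$ is a quasi-isomorphism.
\item For all $y\in X\setminus X'$, the map $P_y\to\holim_{x\in X',\,x\geq y}P_x$ is a quasi-isomorphism.
\end{enumerate}
Then $C^F(X')\to C^F(X)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
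Let $e\in FX$ be the idempotent of $X'$. Condition (a) says that $G\simeq (FX)e\otimes^{\mathbf L}_{FX'}eG$. Then $G^*\otimes^{\mathbf L}_{FX}G\simeq G^*e\otimes^{\mathbf L}_{FX'}eG$, and we apply \eqref{EBar}. After dualizing, (b) becomes the same condition for $G^*$.
\end{proof}

\subsection{Additive \texorpdfstring{$\infty$}{infinity}-categories}\label{SSAdditive}

An $\infty$-category is a simplicial set $L$ in which inner horns can be filled \cite{HTT}. We write $hL$ for its homotopy category and $\star$ for the join. We use the following standard facts.

\begin{enumerate}[(1)]
\item Let $S$ be a finite set. A cone $S\star\Delta^0\to L$ is a coproduct if and only if, for all $r\geq1$, every map $S\star\partial\Delta^r\to L$ which restricts to this cone on $S\star\{0\}$ extends to $S\star\Delta^r$ \cite[\S\S1.2.12--13]{HTT}. Products are described dually.
\item $L$ is called \emph{additive} if it has finite products and coproducts and $hL$ is additive. Each object $x$ then has a connective endomorphism ring spectrum, with homotopy groups $\pi_i(\Map_L(x,x),0)$. Let $R$ be its rationalization. If every object of $L$ is a summand of a finite sum of copies of $x$, then evaluation at $x$ is an equivalence
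\[
\Fun^{\oplus}(L^{\op},\D(\Q))\simeq\D(R).
\]
Here the left-hand side is the full, reflective subcategory of $\Fun(L^{\op},\D(\Q))$ formed by the functors which preserve finite sums; see \cite[\S C.1.5]{SAG} and \cite{SS}.
\end{enumerate}
The equivalence in (2) is needed only for $d>2$.

\section{Existence of exact diagrams}

The purpose of this section is to construct a finite exact diagram whose dimension is bounded by the global dimension of $B$. First, we describe moves which make a diagram additive without changing its homology. We then use them to represent cycles by spheres.

\subsection{Expansions}

\begin{definition}[Expansions and complete diagrams]\label{DExpansion}
An \emph{elementary expansion} of a diagram $K$ is a diagram $K\cup_UV$ which extends $K$, where $U\to K$ is a map and $U\subseteq V$ is one of the following inclusions. The letter $S$ denotes a finite set, possibly empty, and $r\geq0$.
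\begin{itemize}
\item[\textbf{(E1)}] An inner horn $\Lambda^n_i\subseteq\Delta^n$.
\item[\textbf{(E2)}] $S\star\partial\Delta^r\subseteq S\star\Delta^r$, where $S\star\{0\}$ is sent to a coproduct cone in $\mcP$.
\item[\textbf{(E3)}] $\partial\Delta^r\star S\subseteq\Delta^r\star S$, where $\{r\}\star S$ is sent to a product cone in $\mcP$.
\end{itemize}
Its \emph{order} is $n$ in the first case and $r+1$ in the other two. An \emph{expansion} is a possibly transfinite composition of elementary expansions.

A diagram $L$ is \emph{complete} if the attaching map $U\to L$ of each elementary expansion of $L$ extends to a map $V\to L$. For $r=0$, we require the extension to be sent to a coproduct or product cone, respectively.
\end{definition}

The map to $\mcP$ always extends from $U$ to $V$, provided that for $r\geq1$ the cone in question, which lies in $U$, is sent to a coproduct or product cone. So, by the small object argument, every diagram has a complete expansion.

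\begin{lemma}\label{LExpansion}
If $L$ is an expansion of $K$, then $C^E(K)\to C^E(L)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
It suffices to show that the quotient complex of an elementary expansion is acyclic. For (E1), it consists of two copies of $P_n^*\otimes P_0$, with differential $\pm1$. For (E2), the new non-degenerate simplices are $\Delta^r$ and $\{s\}\star\Delta^r$ for $s\in S$. The quotient complex is
\[
\bigoplus_{s\in S}P_r^*\otimes P_s\longrightarrow P_r^*\otimes P_0,
\]
and this map is invertible by the condition on the cone. The case (E3) is dual.
\end{proof}

\begin{lemma}\label{LAdditive}
A complete diagram $L$ is an additive $\infty$-category. The functor $p\colon L\to\mcP$ preserves and reflects finite products and coproducts.
\end{lemma}

\begin{proof}
By (E1), $L$ is an $\infty$-category. By (E2) for $r\geq1$, every cone which becomes a coproduct in $\mcP$ is a coproduct in $L$. By (E2) for $r=0$, each finite family of objects has such a cone. The same holds for products.

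Taking $S$ to be a point, we see that $p$ reflects isomorphisms. Hence the map from the initial to the terminal object, the canonical maps $x\sqcup y\to x\times y$, and the shear maps $x\oplus x\to x\oplus x$ are invertible in $hL$, because they are invertible in $\mcP$. So $hL$ is additive.
\end{proof}

The next lemma is responsible for all our bounds on dimensions.

\begin{lemma}\label{LFinite}
Let $K$ be a finite diagram of dimension at most $j+1$, and let $L$ be an expansion of $K$. Let $Z\subseteq L$ be a finite simplicial subset of dimension at most $j$. Then there is a finite expansion $K'$ of $K$, of dimension at most $j+1$, such that $Z\subseteq K'\subseteq L$ and $L$ is an expansion of $K'$.
\end{lemma}

\begin{proof}
An elementary expansion of order $n$ adds non-degenerate simplices only in dimensions $n-1$ and $n$, and its attaching simplicial set $U$ has dimension at most $n-1$. Therefore a non-degenerate simplex of $L$ of dimension at most $j$ either lies in $K$, or it was added by a step of order at most $j+1$. That step is attached along finitely many simplices, again of dimension at most $j$, which lie in $K$ or were added earlier.

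Start with the steps needed for $Z$, and repeatedly include the steps needed for their attaching maps. The steps are well-ordered, so by K\"onig's lemma we obtain a finite set of steps. Performing them in their original order gives $K'$. The remaining steps lead from $K'$ to $L$.
\end{proof}

\subsection{Representing cycles by spheres}

Let $K_1$ be the one-dimensional diagram with vertices $x_1,\dots,x_m$, where $P_{x_a}=e_aB$, and with one edge $x_b\to x_a$ for each element of a $k_0$-basis of $e_aBe_b=\Hom_B(e_bB,e_aB)$. Let $T$ be the path algebra of $K_1$ over $k_0$, and let $\mathfrak a$ be the kernel of $T\to B$. This ideal is finitely generated, since it has finite codimension. We have the usual exact sequence
\begin{equation}\label{EFox}
\mathfrak a\xrightarrow{\ \partial\ }C^{k_0}_1(K_1)\longrightarrow C^{k_0}_0(K_1)\longrightarrow B\longrightarrow0,
\end{equation}
see \cite{ButlerKing}. Here $\partial$ is the restriction of the derivation of $T$ which kills the vertices and sends an edge $x_b\to x_a$ to the generator $e_a\otimes e_b$ of its summand.

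We say that a diagram is \emph{built from $K_1$} if it is obtained from $K_1$ by a possibly transfinite sequence of elementary expansions and of attachments of simplices of dimension at least two along their boundaries. Suppose that $L$ is complete and built from $K_1$. New vertices arise only from (E2) and (E3) with $r=0$, so every object of $L$ is a finite sum of the objects $x_a$.

In characteristic zero, let $R$ be the rationalized endomorphism ring spectrum of $x_1\oplus\dots\oplus x_m$. Then $p$ induces a map $R\to B$, and $T\to B$ factors through $\pi_0R$. We say that $L$ \emph{satisfies the relations} if $\mathfrak a$ maps to zero in $\pi_0R$.

\begin{lemma}\label{LPiZero}
Let $k_0=\Q$. If $L$ is complete, is built from $K_1$ and satisfies the relations, then $\pi_0R\to B$ is bijective.
\end{lemma}

\begin{proof}
Surjectivity is clear. Put $\mcH=hL\otimes\Q$, and let $q\colon L\to\mcH$ be the canonical functor. By assumption there is a $\Q$-linear functor $s\colon\mcP\to\mcH$ such that $sp$ and $q$ agree on $K_1$. Both $sp$ and $q$ send the cones in (E2) and (E3) to coproducts and products, respectively.

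We extend the identity on $K_1$ to a natural isomorphism $q\cong sp$, following the construction of $L$. A step which adds a vertex adds the apex of a coproduct or product cone, and the universal property provides the extension. A step which adds an edge but no vertex is either (E1) with $n=2$, or (E2) or (E3) with $r=1$. In the first case the new edge is a composite of old ones. In the other cases, naturality along the new edge can be checked after composing with the legs of the cone, where it is known. The remaining steps add neither vertices nor edges.

Hence the composite $\mcH\to\mcP\to\mcH$ is isomorphic to the identity, and $\mcH\to\mcP$ is faithful.
\end{proof}

\begin{lemma}\label{LComparison}
Let $k_0=\Q$, and let $L$ be complete and built from $K_1$. Let $J$ be the fibre of $R\to B$. Then the cone $N$ of $C^{\Q}(L)\to B$ is equivalent to $B\otimes^{\mathbf L}_RJ[2]$. The equivalence respects the actions of $B$ on the left and $R$ on the right, and it is natural for inclusions of such diagrams.
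\end{lemma}

\begin{proof}
Consider the functor
\[
\D(B)\longrightarrow\Fun(L^{\op},\D(\Q)),\qquad M\longmapsto\bigl(y\mapsto\Hom_B(P_y,M)\bigr).
\]
Its left adjoint sends $\Phi$ to the coend $\int^{y}\Phi(y)\otimes_\Q P_y$. So the counit at $B$ is the evaluation map $\int^yP_y^*\otimes_\Q P_y\to B$. This coend is the homotopy colimit of $P_{\sigma(n)}^*\otimes_\Q P_{\sigma(0)}$ over the simplices $\sigma$ of $L$ (cf.\ \cite{Haugseng}), which is computed by $C^\Q(L)$.

On the other hand, by \S\ref{SSAdditive}(2) our functor is the composite of restriction of scalars $\D(B)\to\D(R)$ and the inclusion of a full reflective subcategory. Hence the counit at $B$ is also the multiplication $\mu\colon B\otimes^{\mathbf L}_RB\to B$. In the triangle
\[
B\otimes^{\mathbf L}_RJ\longrightarrow B\longrightarrow B\otimes^{\mathbf L}_RB\longrightarrow B\otimes^{\mathbf L}_RJ[1]
\]
the second map is a section of $\mu$. So the fibre of $\mu$ is $B\otimes^{\mathbf L}_RJ[1]$. All these identifications are natural.
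\end{proof}

\begin{proposition}\label{PSpheres}
Let $L$ be complete and built from $K_1$. Suppose that one of the following holds.
\begin{enumerate}[(i)]
\item $j=1$ and $L$ is an expansion of $K_1$.
\item $j\geq2$, $k_0=\Q$, $L$ satisfies the relations, and $C^\Q(L)\to B$ induces isomorphisms on homology in degrees less than $j$.
\end{enumerate}
Let $z\in e_aH_j(C^{k_0}(L))e_b$. Then there is a map $s\colon\partial\Delta^{j+1}\to L$ with $s(0)=x_b$ and $s(j+1)=x_a$ such that $ps$ extends to $\Delta^{j+1}$ and $z$ maps to zero in $H_j(C^{k_0}(L\cup_s\Delta^{j+1}))$.
\end{proposition}

\begin{proof}
We may multiply $z$ by a non-zero element of $k_0$.

(i) By Lemma~\ref{LExpansion} and \eqref{EFox}, we may assume that $z=\partial\rho$, where $\rho\in e_a\mathfrak ae_b$ is an integral linear combination of paths. As $hL$ is additive, this combination defines a morphism $x_b\to x_a$ in $hL$. Let $s\colon\partial\Delta^2\to L$ send the edge $01$ to the degenerate edge at $x_b$, the edge $12$ to a representative of $\rho$, and the edge $02$ to a representative of zero. Since $p(\rho)=0$, the map $ps$ extends.

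Let $\Omega$ be the cokernel of $C^{k_0}_2(L)\to C^{k_0}_1(L)$. Let $\mcP_\Omega$ be the category with the same objects as $\mcP$, in which a morphism $P\to P'$ is a pair $(f,\varphi)$ of a morphism $f$ in $\mcP$ and a bimodule map $\varphi\colon P'^*\otimes_{k_0}P\to\Omega$. The composition is
\[
(g,\psi)(f,\varphi)=\bigl(gf,\ \psi(1\otimes f)+\varphi(g^*\otimes1)\bigr).
\]
This category is additive. The projection to $\mcP$ has square-zero kernel, so it reflects isomorphisms.

For an edge $f$ of $L$, let $\delta(f)$ be the map from its summand of $C^{k_0}_1(L)$ to $\Omega$, and put $\delta(f)=0$ if $f$ is degenerate. By the definition of the differential, $f\mapsto(p(f),\delta(f))$ is a functor $hL\to\mcP_\Omega$. It preserves finite coproducts because $p$ does, and so it is additive. Evaluating at $e_a\otimes e_b$, we obtain $\delta(\rho)=\partial\rho$ and $\delta(0)=0$. The boundary of the generator of the new simplex is $\delta(\rho)-\delta(0)=z$ in $\Omega$.

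(ii) We use the notation of Lemma~\ref{LComparison}. By Lemma~\ref{LPiZero}, we have $\pi_iJ=0$ for $i\leq0$. If $\pi_iJ=0$ for all $i<n$, then
\[
H_{n+2}(N)=B\otimes_{\pi_0R}\pi_nJ=\pi_nJ.
\]
Our assumption gives $H_i(N)=0$ for $i\leq j$. By induction, $\pi_iJ=0$ for $i<j-1$, and
\[
H_j(C^\Q(L))=H_{j+1}(N)\cong\pi_{j-1}J=\pi_{j-1}R.
\]
We may therefore assume that $z$ comes from an element of $\pi_{j-1}(\Map_L(x_b,x_a),0)$.

As a model for this mapping space, take the Kan complex whose $n$-simplices are the $(n+1)$-simplices of $L$ which are constant at $x_b$ on $\{0,\dots,n\}$ and have last vertex $x_a$ \cite[\S1.2.2]{HTT}. Represent our element by a map from $\partial\Delta^j$. Together with one constant face, this gives a map $s\colon\partial\Delta^{j+1}\to L$. The map $ps$ extends because $j+1\geq3$ and $\mcP$ is an ordinary category.

Let $L'$ be a complete expansion of $L\cup_s\Delta^{j+1}$. Our element vanishes in the mapping space of $L'$. By the naturality in Lemma~\ref{LComparison}, $z$ vanishes in $H_j(C^\Q(L'))$. We conclude by Lemma~\ref{LExpansion}.
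\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{TExact}
Let $B$ have global dimension at most $d$, where $d\geq2$. If $d>2$, assume that $k_0=\Q$. Then there is a finite exact diagram of dimension at most $d$.
\end{theorem}

\begin{proof}
For $1\leq j\leq d-1$, we construct a finite diagram $K_j$ of dimension at most $j$, and a complete expansion $L_j$ of it which is built from $K_1$, such that:
\begin{itemize}
\item $C^{k_0}(K_j)\to B$ is an isomorphism on homology in degrees less than $j$;
\item $L_j$ satisfies the relations if $j\geq2$.
\end{itemize}
We already have $K_1$, and $L_1$ is any complete expansion of it.

Suppose that $K_j$ and $L_j$ are given, and put $Z=H_j(C^{k_0}(K_j))$. Given finitely many elements $z_\alpha\in e_{a_\alpha}Ze_{b_\alpha}$, we proceed as follows. Choose maps $s_\alpha\colon\partial\Delta^{j+1}\to L_j$ by Proposition~\ref{PSpheres}. By Lemma~\ref{LFinite}, they land in a finite expansion $K'$ of $K_j$ of dimension at most $j+1$. Let $K_{j+1}$ be obtained by attaching one simplex to $K'$ along each $s_\alpha$. Attaching the same simplices to $L_j$ gives an expansion of $K_{j+1}$, and we let $L_{j+1}$ be a complete expansion of that. By Lemma~\ref{LExpansion}, the homology in degrees less than $j$ is unchanged, and the elements $z_\alpha$ lie in the kernel of the surjection $Z\to H_j(C^{k_0}(K_{j+1}))$.

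If $j<d-1$, we choose elements $z_\alpha$ which generate $Z$ as a bimodule. For $j=1$, we take the elements $\partial\rho$, with $\rho$ running through a finite set of generators of $\mathfrak a$, and the maps $s$ from the proof of Proposition~\ref{PSpheres}(i). Then $L_2$ satisfies the relations, and hence so do all later $L_j$. This completes the construction up to $j=d-1$.

In the last step we choose the $z_\alpha$ differently. The extension $F/k_0$ is separable. Let $\varepsilon\in F\otimes_{k_0}F$ be the idempotent for which multiplication identifies $\varepsilon(F\otimes_{k_0}F)$ with $F$. It is central in $B^{\op}\otimes_{k_0}B$, and we have $\varepsilon C^{k_0}=C^F$ and $\varepsilon B=B$. Thus
\[
0\to\varepsilon Z\to C^F_{d-1}(K_{d-1})\to\dots\to C^F_0(K_{d-1})\to B\to0
\]
is exact. Since the simple $B$-modules are one-dimensional, the projective dimension of $B$ over $B^{\op}\otimes_FB$ equals the global dimension of $B$ \cite[\S1.5]{Happel}. So $\varepsilon Z$ is projective, and there is an isomorphism
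\[
W=\bigoplus_\alpha Be_{a_\alpha}\otimes_Fe_{b_\alpha}B\ \cong\ \varepsilon Z.
\]
Let $z_\alpha$ be the image of $e_{a_\alpha}\otimes e_{b_\alpha}$, and construct $K'\subseteq K_d$ as above. The quotient $C^F(K_d)/C^F(K')$ is $W$ in degree $d$, so we have an exact sequence
\[
0\to H_d(C^F(K_d))\to W\to\varepsilon Z\to H_{d-1}(C^F(K_d))\to0.
\]
The map out of $\varepsilon Z$ kills the generators $z_\alpha$, so it is zero. Hence $W\to\varepsilon Z$ is surjective, and it is bijective because both sides have the same finite dimension. Therefore $K_d$ is exact.
\end{proof}

\section{Semiorthogonal decompositions from exact diagrams}

In this section, we transform the diagram from Theorem~\ref{TExact} into one indexed by the faces of a simplicial complex. We then prove the two theorems from the introduction and give their applications. From now on, we write $C=C^F$.

\subsection{Passing to posets}

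We denote by $\Sd$ the barycentric subdivision of simplicial sets, and by $\Sd K\to K$ the last vertex map.

\begin{lemma}\label{LSubdivision}
For a finite diagram $K$, the map $C(\Sd K)\to C(K)$ is a quasi-isomorphism. For a finite diagram of the form $\Delta^0\star K$, so is $C(\Delta^0\star\Sd K)\to C(\Delta^0\star K)$.
\end{lemma}

\begin{proof}
All the functors involved preserve pushouts and monomorphisms. By induction on the dimension and on the number of simplices, we may assume that $K=\Delta^n$. Then $\Sd K$ is the poset of non-empty subsets of $\{0,\dots,n\}$, and the last vertex map takes the maximum. The initial intervals form a subposet which maps isomorphically onto $K$. Each subset lies in a least initial interval, and the two carry the same module. So Lemma~\ref{LKan}(b) applies. For the second claim, include the empty subset and the empty interval.
\end{proof}

\begin{proposition}\label{PPoset}
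If there is a finite exact diagram of dimension at most $d$, then there is an exact diagram on a finite poset of height at most $d$.
\end{proposition}

\begin{proof}
Let $K$ be the given diagram. We first deal with degenerate faces. Let $\widetilde C(K)$ be the unnormalized complex, which is defined using all simplices and is quasi-isomorphic to $C(K)$. Each simplex is uniquely a degeneracy of a non-degenerate simplex $\tau$, and we filter by $r=\dim\tau$. The associated graded complex is
\[
\bigoplus_\tau\bigl(P^*_{\tau(r)}\otimes_FP_{\tau(0)}\bigr)\otimes_FD(r),
\]
where $D(r)$ is the unnormalized chain complex of the pair $(\Delta^r,\partial\Delta^r)$. Its basis in degree $n$ consists of the monotone surjections $[n]\to[r]$, and its homology is $F$ in degree $r$.

Let $Y$ consist of the following simplices of $K$:
\begin{itemize}
\item all simplices of dimension less than $d$;
\item all non-degenerate $d$-simplices;
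\item for each $\tau$ with $r<d$, a set of $d$-dimensional degeneracies of $\tau$ whose boundaries form a basis of the image of $D(r)_d\to D(r)_{d-1}$.
\end{itemize}
This finite set is closed under faces, so it is a semi-simplicial set. By the filtration, it spans a subcomplex quasi-isomorphic to $\widetilde C(K)$. This subcomplex is $C(K')$, where $K'$ is obtained from $Y$ by freely adjoining degeneracies. Thus $K'$ is exact.

Now $\Sd K'$ is the nerve of the category of simplices of $Y$ and face maps. Non-identity morphisms in this category raise the dimension, so the vertices of each non-degenerate simplex of $\Sd K'$ are distinct. Hence $\Sd\Sd K'$ is the nerve of the poset of these simplices. It has height at most $d$, and it is exact by Lemma~\ref{LSubdivision}.
\end{proof}

\subsection{Creating a least element}

Adjoining a least element with the zero module preserves exactness, but it increases the height. To avoid this, we merge all minimal elements into one and remember the summands by means of new maximal elements.

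\begin{proposition}\label{PLeast}
Let $d\geq2$. If there is an exact diagram on a finite poset of height at most $d$, then there is one on a finite poset of height at most $d$ which has a least element.
\end{proposition}

\begin{proof}
Let $X$ be the given poset, and let $M$ be the set of its minimal elements. Call $x\in X$ a \emph{top element} if it is the largest element of a chain with $d+1$ elements. Top elements are maximal.

We first arrange that each top element lies above all of $M$. If $x$ is a top element and $i\in M$ is not below $x$, we adjoin an element $w$ with $i<w<x$, and we put $P_w=0$. The new chains are
\[
w,\qquad i<w,\qquad w<x,\qquad i<x,\qquad i<w<x.
\]
The first three contribute zero to the complex, and the last two cancel. So exactness is preserved. Since $d\geq2$, the height is still at most $d$, and the minimal and top elements do not change. We repeat this for all such pairs.

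For $x\in X$, put $M_x=\{i\in M\mid i\not\leq x\}$. Define a poset
\[
\widehat X=\{v\}\sqcup\{\hat x\mid x\in X\setminus M\}\sqcup\{t_i\mid i\in M\}
\]
in which $v$ is the least element, $\hat x<\hat y$ if $x<y$, and $\hat x<t_i$ if $i\in M_x$. A chain $\hat x_1<\dots<\hat x_r$ has $r\leq d$, because $x_1$ is not minimal. If $r=d$, then $x_r$ is a top element, so $\hat x_r$ is not below any $t_i$. Hence $\widehat X$ has height at most $d$.

To compare the two posets, let $O=\{o_i\mid i\in M\}$ be a further set. Order $Y=X\sqcup O\sqcup\widehat X$ by the relation generated by the orders of $X$ and $\widehat X$ and by
\[
x<o_i\ \ (i\in M_x),\qquad o_i<t_i,\qquad i<v\ \ (i\in M),\qquad x<\hat x\ \ (x\notin M).
\]
We extend the diagram to $Y$ so that each of the inclusions
\[
X\ \subseteq\ X\cup O\ \subseteq\ Y\ \supseteq\ \widehat X\cup O\ \supseteq\ \widehat X
\]
induces a quasi-isomorphism on $C$.

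Put $P_{o_i}=0$. No element of $X$ is above $o_i$, and no element of $\widehat X$ is below it. So Lemma~\ref{LKan} applies to the two outer inclusions.

For $y\in\widehat X$, define $P_y$ as the colimit of the modules $P_x$ with $x\in X\cup O$ and $x\leq y$. The indexing poset is a disjoint union of posets, each of which has a greatest element. These greatest elements form the set $M$ if $y=v$, the set $\{x\}\cup M_x$ if $y=\hat x$, and the set $\{i,o_i\}$ if $y=t_i$. Therefore the colimits are homotopy colimits, and
\[
P_v=\bigoplus_{i\in M}P_i,\qquad P_{\hat x}=P_x\oplus\bigoplus_{i\in M_x}P_i,\qquad P_{t_i}=P_i.
\]
The maps from $P_v$ and $P_{\hat x}$ to $P_{t_i}$ are the projections. Lemma~\ref{LKan}(a) applies to $X\cup O\subseteq Y$.

It remains to check condition (b) for $\widehat X\cup O\subseteq Y$. Let $x\in X$. Put $u=v$ if $x\in M$, and $u=\hat x$ otherwise. In both cases $P_u=P_x\oplus\bigoplus_{i\in M_x}P_i$. The elements of $\widehat X\cup O$ above $x$ are the elements $y\geq u$ of $\widehat X$ and the elements $o_i$ with $i\in M_x$. Among them, $o_i$ is comparable only with $t_i$. Since $P_{o_i}=0$, the homotopy limit over this poset is the fibre of
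\[
P_u\longrightarrow\bigoplus_{i\in M_x}P_{t_i}.
\]
This map is a split epimorphism with kernel $P_x$, as required.
\end{proof}

\subsection{Components for face algebras and monomial algebras}

\begin{theorem}\label{TFace}
Let $A$ be a $k$-algebra of global dimension at most $d$, where $d\geq2$. If $d>2$, assume that $k$ has characteristic zero. Then $A$ is arithmetic if and only if $\Db(A)$ is a component of $\Db(k\Sigma)$ for a simplicial complex $\Sigma$ of dimension at most $d-1$.
\end{theorem}

\begin{proof}
Suppose that $A$ is arithmetic. We may assume that $A=B\otimes_Fk$, with $B$ as in Convention~\ref{CB}. By Theorem~\ref{TExact} and Propositions~\ref{PPoset} and~\ref{PLeast}, there is an exact diagram on a finite poset $\Delta^0\star X$, where $X$ has height at most $d-1$. Let $\Sigma$ be the set of chains in $X$, including the empty chain. This is a simplicial complex of dimension at most $d-1$, and as a poset it equals $\Delta^0\star\Sd X$. It carries an exact diagram by Lemma~\ref{LSubdivision}, and we apply Lemma~\ref{LFullyFaithful}.

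Conversely, suppose that $\Db(A)$ is a component of $\Db(k\Sigma)$. Then $A=\End(U)$ for a bounded complex $U$ of projective $k\Sigma$-modules with $\Hom(U,U[1])=0$. The differentials on the underlying graded module of $U$ form a scheme of finite type which is defined over $\overline{k_0}$. Its tangent space at $U$, modulo the image of the Lie algebra of the group of graded automorphisms, is $\Hom(U,U[1])=0$. So the orbit of $U$ is open, and it contains a $\overline{k_0}$-point. Thus $U$ and its endomorphism algebra are defined over $\overline{k_0}$, and hence over a finite extension of $k_0$.
\end{proof}

\begin{lemma}\label{LStar}
Let $\Sigma$ be a simplicial complex of dimension at most one, and let $\Gamma$ be the corresponding graph. Then $k\Sigma$ is derived equivalent to $\Lambda(\Gamma)$.
\end{lemma}

\begin{proof}
Let $P(\sigma)$, for $\sigma\in\Sigma$, be the indecomposable projective $k\Sigma$-modules. The space $\Hom(P(\sigma),P(\tau))$ is $k$ if $\sigma\subseteq\tau$, and it is zero otherwise. For a vertex $i$, let $U_i$ be the complex $P(\emptyset)\to P(i)$ in degrees $0$ and $1$. The objects $U_i$, $P(\emptyset)$ and $P(j)$, where $j$ runs through the edges, generate the derived category.

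There are no morphisms of any degree from $P(\emptyset)$ or $P(j)$ to $U_i$. Morphisms out of $U_i$ are computed from its defining complex:
\[
\Ext^*(U_i,U_{i'})=k^{\delta_{ii'}},\qquad\Ext^*(U_i,P(\emptyset))=k,\qquad
\Ext^*(U_i,P(j))=\begin{cases}0&\text{if }i\in j,\\ k&\text{if }i\notin j.\end{cases}
\]
All of them lie in degree zero, and the morphisms $U_i\to P(j)$ factor through $P(\emptyset)$. So the sum of our objects is a tilting complex with endomorphism algebra $\Lambda(\Gamma)$.
\end{proof}

\begin{theorem}\label{TMonomial}
Let $k$ be an algebraically closed field of any characteristic. The following are equivalent for a $k$-linear triangulated category $\mcT$.
\begin{enumerate}[(i)]
\item $\mcT$ is a component of $\Db(\Lambda)$ for a quadratic monomial algebra $\Lambda$ of finite global dimension.
\item $\mcT$ is a component of $\Db(\Lambda(\Gamma))$ for a finite simple graph $\Gamma$.
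\item $\mcT$ is a component of $\Db(A)$ for an arithmetic algebra $A$ of global dimension at most two.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{TFace} for $d=2$ and Lemma~\ref{LStar} show that (iii) implies (ii). Clearly (ii) implies (i).

To see that (i) implies (iii), we subdivide arrows, as is done for certain arrows of gentle algebras in \cite{ChenLu}. Let $\Lambda=kQ/I$. Replace each arrow $a$ by a path $a^+a^-$ through a new vertex, and each relation $ba$ by $b^-a^+$. We obtain a finite-dimensional quadratic monomial algebra $A$, which is defined over $k_0$. We have $eAe=\Lambda$, where $e$ is the sum of the idempotents at the old vertices.

The global dimension of a quadratic monomial algebra is the maximal length of a path in which any two consecutive arrows form a relation. The relations of $A$ pass only through old vertices, and no two old vertices are adjacent. So $A$ has global dimension at most two. Finally, $-\otimes_\Lambda eA$ is fully faithful on bounded complexes of projectives. As $\Lambda$ has finite global dimension, $\Db(\Lambda)$ is a component of $\Db(A)$.
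\end{proof}

\begin{remark}
The Rouquier dimension of $\Db(A)$ is at most the global dimension of $A$, and that of $\Db(\PP^d)$ is $d$ \cite{Rouquier}. It does not increase on passing to a component. The Beilinson algebra of $\PP^d$ therefore shows that the bound $d-1$ in Theorem~\ref{TFace} is optimal. Likewise, $\Db(\PP^d)$ satisfies the conditions of Theorem~\ref{TMonomial} exactly when $d\leq2$.

We do not determine the components for monomial algebras with longer relations.
\end{remark}

\subsection{Phantoms, Galois actions and weighted projective spaces}

We conclude with three applications. The first two describe phenomena which, by \cite{KS}, do not occur for gentle algebras.

\begin{corollary}
Over $\mathbb C$, there is a finite graph $\Gamma$ such that $\Db(\Lambda(\Gamma))$ contains a phantom.
\end{corollary}

\begin{proof}
Let $Y$ be the blow-up of $\PP^2$ in ten points in general position. Let $H$ be the class of a line, and let $E_1,\dots,E_{10}$ be the exceptional curves. Krah \cite[Theorem~1.1]{Krah} constructs an exceptional collection of $13$ line bundles on $Y$ which starts with $\mcO_Y$ and is not full. General position means here that finitely many linear systems are empty, so we can choose the points over $\overline\Q$.

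The surface also has the full strong exceptional collection
\[
\mcO_Y,\ \mcO_Y(E_1),\dots,\mcO_Y(E_{10}),\ \mcO_Y(H),\ \mcO_Y(2H).
\]
Hence ${}^\perp\mcO_Y\simeq\Db(A)$, where $A$ is the endomorphism algebra of the sum of the last $12$ bundles. This algebra is arithmetic. The bundles $\mcO_Y(E_i)$ are pairwise orthogonal, so paths in the quiver of $A$ have length at most two, and $A$ has global dimension at most two.

The last $12$ members of Krah's collection lie in $\Db(A)$ and do not generate it. Since $K_0(\Db(A))=\mathbb Z^{12}$, their orthogonal is a phantom. Now apply Theorem~\ref{TMonomial}.
\end{proof}

For $k=\overline\Q$, star algebras are defined over $\Q$. So the group $\operatorname{Gal}(\overline\Q/\Q)$ permutes the admissible subcategories of their derived categories.

\begin{corollary}
For every $\gamma\neq1$ in $\operatorname{Gal}(\overline\Q/\Q)$, there are a graph $\Gamma$ and an admissible subcategory $\mcT\subseteq\Db(\Lambda(\Gamma))$ such that $\gamma\mcT$ is not $\overline\Q$-linearly equivalent to $\mcT$.
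\end{corollary}

\begin{proof}
Choose four points on $\PP^1(\overline\Q)$ whose $j$-invariant is moved by $\gamma$. Let $A$ be the canonical algebra of the weighted projective line with weight two at these points. It has global dimension two, so Theorem~\ref{TMonomial} gives an admissible subcategory $\mcT\simeq\Db(A)$ for some $\Gamma$. The category $\gamma\mcT$ is the derived category of the conjugate weighted projective line. The two lines are not isomorphic, and a weighted projective line is determined by its derived category \cite{LM}.
\end{proof}

Let $\pi\colon\mathbb X_{d,n}\to\PP^d$ be the stack obtained by extracting square roots of $n$ hyperplanes $H_1,\dots,H_n$ in general position. This is a Geigle--Lenzing projective space of dimension $d$ with weights $(2,\dots,2)$; see \cite{HIMO}.

\begin{corollary}
Let $k$ have characteristic zero, and let $A$ be an arithmetic algebra of global dimension at most $d$, where $d\geq2$. Then $\Db(A)$ is a component of $\Db(\operatorname{coh}\mathbb X_{d,n})$ for all sufficiently large $n$ and for every choice of the hyperplanes.
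\end{corollary}

\begin{proof}
Choose $\Sigma$ as in Theorem~\ref{TFace}, with vertices in $\{1,\dots,n\}$. Let $D_i$ be the divisor with $2D_i=\pi^*H_i$, and put $\mathcal L_\sigma=\mcO(\sum_{i\in\sigma}D_i)$ for $\sigma\in\Sigma$. The functor $\pi_*$ is exact, and it sends $\mcO(\sum m_iD_i)$ to $\mcO(\sum\lfloor m_i/2\rfloor H_i)$. Hence
\[
\Ext^*(\mathcal L_\sigma,\mathcal L_\tau)=H^*\bigl(\PP^d,\mcO(-|\sigma\setminus\tau|)\bigr).
\]
As $|\sigma|\leq d$, this vanishes unless $\sigma\subseteq\tau$. In that case it is spanned by the inclusion $\mathcal L_\sigma\subseteq\mathcal L_\tau$. So the bundles $\mathcal L_\sigma$ form a strong exceptional collection with endomorphism algebra $k\Sigma$, and they generate an admissible subcategory equivalent to $\Db(k\Sigma)$.
\end{proof}

\end{document}
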